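# First-order logic with finitely supported points: representation, completeness, and their exact limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabbay interprets first-order formulas as subsets of an amgis-algebra. He proves completeness for countable signatures using points without finite support. We show that his semantics is sound when points have finite support, and can be unsound otherwise. We then prove completeness with finitely supported points, in a stronger form: every FOLeq algebra, of any cardinality, embeds in the σ-powerset of an exact nominal amgis-algebra once constants are adjoined to its terms. Finally, we determine exactly when completeness holds without enlarging the terms. Over the term algebra of a signature, the resulting logic is either first-order logic, finite-model validity, a decidable proper extension of first-order logic, or $\Pi^1_1$-complete. The arities in the signature decide which.

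## 1. Previous work and new results

Dowek and Gabbay [DG] proved first-order logic complete for nominal Boolean algebras with substitution. Gabbay [G] added equality, obtaining *FOLeq algebras*, and gave a set semantics. A formula denotes an element of the *σ-powerset* $\mathrm{Pow}_\sigma(P)$ of an *amgis-algebra* $P$. Negation is complement, $\forall$ is an intersection of substitution instances, and equality is indiscernibility.

His completeness theorem [G, 7.3.9–7.3.10] constructs, for a countable signature, an exact amgis-algebra over the term algebra in which
$$\varphi\vdash\psi\iff [\![\varphi]\!]\subseteq[\![\psi]\!]. \tag{1}$$
This represents one algebra, the Lindenbaum algebra of the empty theory. The construction also leaves the category of nominal sets: any of its points that has finite support identifies $\forall$ with $\exists$ [G, 7.1.10].

The nominal dualities of [G2] and [GG] do not treat equality, and [GG] handles large algebras by allowing more atoms and infinite supports. Outside nominal sets, the existence of enough Tarski models is classical [He, Ha]. For recent algebraic treatments see [GM, AG]. Those results do not concern supports.

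Call a σ-powerset model *nominal* if $P$ is exact and all its points have finite support. Section 3 shows that nominal models are sound. It also shows that the soundness claim for arbitrary $P$ in [G, 6.4.1–6.4.2] is false as stated. This does not affect soundness and completeness for abstract FOLeq algebras. It does raise the question whether nominal models are complete, which we answer in three theorems.

**Theorem A (representation).**

1. Let $L$ be a FOLeq algebra over a termlike σ-algebra $U$, and let $\kappa=|L|+\aleph_0$. Let $U[C]$ be $U$ with $\kappa$ constants freely adjoined. Then $L$ embeds in $\mathrm{Pow}_\sigma(P)$ for an exact nominal amgis-algebra $P$ over $U[C]$ with $|P|\le\kappa$.
2. For every signature and every set $T$ of sentences, there is a nominal model in which $[\![\varphi]\!]\subseteq[\![\psi]\!]$ if and only if $T,\varphi\vdash\psi$.
3. For every uncountable $\kappa$, some FOLeq algebra of size $\kappa$ over the atoms has no representation over any termlike σ-algebra of size less than $\kappa$, even if points may have infinite support.

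Gabbay's model is a *term model*: $U$ is the algebra of terms of the signature $\Sigma$, and function symbols denote themselves. Let $\mathrm{Val}(\Sigma)$ be the set of formulas that denote the whole of $P$ in every nominal term model. We count constants as function symbols. Complexity statements refer to computable signatures and many-one reductions.

**Theorem B (term models).** The set $\mathrm{Val}(\Sigma)$ is given by the following table. In rows (b)–(d), $\Sigma$ has finitely many function symbols.

| | Signature | $\mathrm{Val}(\Sigma)$ |
|---|---|---|
| (a) | Infinitely many function symbols; or only constants and predicates of arity $\le1$ | The derivable formulas |
| (b) | All function symbols are constants, and some predicate has arity $\ge2$ | The formulas valid in finite structures; $\Pi^0_1$-complete |
| (c) | Exactly one nonconstant function symbol, which is unary, and all predicates have arity $\le1$ | The formulas valid in finitely generated structures; decidable |
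| (d) | All other signatures | $\Pi^1_1$-complete |

A nominal term model satisfying (1) exists exactly in case (a).

Every termlike σ-algebra is the free algebra $F_V(\mathbb A)$ on the atoms in some variety $V$ (Lemma 1). So the next theorem covers every choice of $U$.

**Theorem C (arbitrary terms).** Let $\Sigma$ be relational, with a predicate of arity at least 2, and let $U=F_V(\mathbb A)$. The nominal models over $U$ are complete

1. for first-order logic with equality if and only if $V$ contains an algebra of every finite positive size and an infinite finitely generated algebra;
2. for first-order logic without equality if and only if $U$ has infinitely many orbits.

Theorem A builds on Gödel's completeness theorem. Theorems B and C rest on an exact description of the structures that a finitely supported point can define (Proposition 5).

## 2. Definitions

We follow [G], and use the numbering of its arXiv text.

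Fix a countably infinite set $\mathbb A$ of atoms. Distinct letters $a,b,c$ denote distinct atoms, and permutations $\pi$ move finitely many atoms. A *nominal set* is a set with a permutation action in which each element $x$ has a finite support. We write $a\#x$ for $a\notin\mathrm{supp}(x)$. "Almost all" means all but finitely many.

A *σ-algebra* over $U$ is a nominal set with an equivariant operation $x[a\mapsto u]$, for $u\in U$, satisfying

- (σid) $x[a\mapsto a]=x$;
- (σ#) $x[a\mapsto u]=x$ if $a\#x$;
- (σα) $x[a\mapsto u]=((b\,a)\cdot x)[b\mapsto u]$ if $b\#x$;
- (σσ) $x[a\mapsto u][b\mapsto v]=x[b\mapsto v][a\mapsto u[b\mapsto v]]$ if $a\#v$.

Here $U$ is *termlike*: it contains $\mathbb A$, is a σ-algebra over itself, and satisfies $a[a\mapsto u]=u$. From (σα), $a\#u$ implies $a\#x[a\mapsto u]$. Using also (σid), $b\#x$ implies $x[a\mapsto b]=(b\,a)\cdot x$.

A *FOLeq algebra* is a nominal Boolean algebra that is a σ-algebra, with each $[a\mapsto u]$ a Boolean endomorphism, and that has quantifiers and equality:

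- Each $x$ has a greatest $a$-fresh lower bound $\forall a.x$. Moreover $(\forall a.x)[b\mapsto v]=\forall a.(x[b\mapsto v])$ if $a\#v$, and $y\vee\forall a.x=\forall a.(y\vee x)$ if $a\#y$.
- There is an element $(a\doteq b)$, supported by $\{a,b\}$, whose substitution instances satisfy $(u\doteq u)=\top$ and $(u\doteq v)\wedge x[a\mapsto u]=(u\doteq v)\wedge x[a\mapsto v]$.

An *interpretation* assigns equivariantly to each tuple $\bar a$ of distinct atoms the denotations of $f(\bar a)$ and $R(\bar a)$. It extends to all terms and formulas. Denotation commutes with permutations and substitution, and is sound [G, 5.2.11 and 5.2.13].

An *amgis-algebra* over $U$ is a set $P$ with a permutation action and an equivariant operation $p[u\leftarrow a]$ such that
$$p[v\leftarrow b][u\leftarrow a]=p[u[b\mapsto v]\leftarrow a][v\leftarrow b]\qquad(a\#v). \tag{2}$$
It is *exact* if, for each $u$, having $p[u\leftarrow c]=q[u\leftarrow c]$ for almost all $c$ implies $p=q$. Subsets of $P$ carry the pointwise permutation action, the Boolean operations, and
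$$\begin{aligned}
X[a\mapsto u]&=\{p: p[u\leftarrow c]\in(c\,a)\cdot X\text{ for almost all }c\},\\
\forall a.X&=\textstyle\bigcap_{u\in U}X[a\mapsto u],\\
(u\doteq v)&=\{p:p[u\leftarrow c]=p[v\leftarrow c]\text{ for almost all }c\}.
\end{aligned} \tag{3}$$
The σ-powerset $\mathrm{Pow}_\sigma(P)$ consists of the finitely supported $X\subseteq P$ such that
$$X[a\mapsto u]=X\ \text{ if }a\#X,\qquad X[a\mapsto b]=(b\,a)\cdot X\ \text{ if }b\#X. \tag{4}$$

Gabbay first states these conditions pointwise [G, 3.4.6], and then rephrases them as (4) [G, 3.4.7]. The pointwise form implies (4), and (4) is the form his closure proofs verify. Theorems A–C hold with either form, because the sets we use to represent elements or interpret predicates satisfy both.

For any $P$ and finitely supported $X$, (σα) holds, since $(c\,b)(b\,a)\cdot X=(c\,a)\cdot X$ when $b,c\#X$. By this and equivariance, it suffices to check the first condition of (4) for sufficiently fresh $a$, and the second for sufficiently fresh $b$.

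A *representation* of a FOLeq algebra over $U$ is an injective equivariant map into the subsets of an amgis-algebra over some $U'\supseteq U$, carrying its operations to the set operations above. The intersection defining $\forall$ then ranges over all of $U'$. The embedding in Theorem A is a representation in this sense.

### Free algebras and valuations

If $V$ is a nontrivial variety, $F_V(\mathbb A)$ is a termlike σ-algebra under renaming and substitution. The converse is the familiar correspondence between clones and varieties.

**Lemma 1.** Every termlike σ-algebra $U$ is isomorphic to some $F_V(\mathbb A)$.

*Proof.* For each $u\in U$ and each tuple $\bar a$ of distinct atoms containing $\mathrm{supp}(u)$, take a function symbol $f_{u,\bar a}$. Interpret $f_{u,\bar a}(\pi\bar a)$ as $\pi\cdot u$. The denotation map from terms to $U$ is onto and commutes with permutations and substitution. Its kernel is therefore a congruence closed under substitution, that is, the equational theory of a variety $V$. ∎

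Let $U=F_V(\mathbb A)$ and $M\in V$. A valuation $\varsigma:\mathbb A\to M$ extends to a homomorphism on $U$, and $\varsigma(u)$ depends only on the values of $\varsigma$ on $\mathrm{supp}(u)$. Put
$$\pi\cdot\varsigma=\varsigma\circ\pi^{-1},\qquad \varsigma[u\leftarrow a]=\varsigma[a:=\varsigma(u)].$$
Call a set of valuations *finitely determined* if membership depends only on the values on a fixed finite set of atoms.

**Lemma 2.** Any set $P$ of valuations closed under these operations is an exact amgis-algebra, and $(u\doteq v)=\{\varsigma:\varsigma(u)=\varsigma(v)\}$. Every finitely determined $X\subseteq P$ lies in $\mathrm{Pow}_\sigma(P)$ and satisfies
$$X[a\mapsto u]=\{\varsigma:\varsigma[u\leftarrow a]\in X\}.$$

*Proof.* Equivariance follows from $(\pi\cdot\varsigma)(\pi\cdot u)=\varsigma(u)$. Both sides of (2) send $b$ to $\varsigma(v)$ and $a$ to $\varsigma(u[b\mapsto v])$, and agree with $\varsigma$ elsewhere. Exactness and the description of equality hold because $[u\leftarrow c]$ changes only the value at $c$.

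Let $D$ be a finite set determining $X$. The valuations $(c\,a)\cdot(\varsigma[u\leftarrow c])$ and $\varsigma[u\leftarrow a]$ differ only at $c$. Taking $c\notin D$ gives the displayed formula. If $a\notin D$, then $\varsigma[u\leftarrow a]\in X\iff\varsigma\in X$. If $b\notin D$, then $\varsigma[b\leftarrow a]\in X\iff(b\,a)\cdot\varsigma\in X$. These are the pointwise conditions, and (4) follows. ∎

## 3. Soundness and finite support

**Proposition 3.** There is an exact amgis-algebra on which the clauses (3) falsify a derivable sequent.

*Proof.* Take $U=\mathbb A$ and $P=\mathbb Z^{\mathbb A}$. Interpret $R(a,b)$ as $\{\varsigma:\varsigma(b)=\varsigma(a)+1\}$, and let $\varphi=\forall a\exists b\,R(a,b)$. By Lemma 2,
$$Y:=[\![\exists b\,R(a,b)]\!]=\{\varsigma:\varsigma(a)+1\in\operatorname{ran}\varsigma\}.$$
A given integer lies in $\operatorname{ran}\varsigma$ if and only if it lies in $\operatorname{ran}\varsigma[u\leftarrow c]$ for almost all $c$. Hence $Y[a\mapsto u]=\{\varsigma:\varsigma(u)+1\in\operatorname{ran}\varsigma\}$. So $[\![\varphi]\!]$ consists of the valuations whose range is closed under successor.

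Let $\varsigma$ be a bijection onto $\mathbb Z$. Then $\varsigma\in[\![\varphi]\!]$. For $c\ne u$, the range of $\varsigma[u\leftarrow c]$ is $\mathbb Z\setminus\{\varsigma(c)\}$, which is not closed under successor. Thus $\varsigma\notin[\![\forall d.\varphi]\!]$, although $\varphi\vdash\forall d.\varphi$. ∎

The failing step is [G, Lemma 6.2.2], whose proof needs atoms that are fresh for the point. When such atoms exist, Gabbay's argument works. We include it to show where finite support is used.

**Proposition 4.** If $P$ is exact and nominal, then $\mathrm{Pow}_\sigma(P)$ is a FOLeq algebra under (3). Hence nominal models are sound.

*Proof.* Let $X$ be finitely supported. By equivariance, the truth of $p[u\leftarrow c]\in(c\,a)\cdot X$ is the same for all $c\#p,X,u$. So $[a\mapsto u]$ commutes with the Boolean operations. Applying $(c\,a)$ gives
$$p\in X[a\mapsto u]\iff p[u\leftarrow a]\in X\qquad(a\#p,u). \tag{5}$$
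We check three identities at a point $p$. In each we use (σα) and equivariance to rename substituted atoms.

*Axiom (σσ).* Arrange that $b\#p,v$ and $a\#p,u,v$. Two applications of (5) on each side reduce the identity to (2).

*The identity $(\forall a.X)[b\mapsto v]=\forall a.(X[b\mapsto v])$ for $a\#v$.* Arrange that $b\#p,v$, and put
$$W=\{w\in U:p\in X[b\mapsto v][a\mapsto w]\}.$$
By (5) and (σσ), $p$ belongs to the left side if and only if $W$ contains every $u[b\mapsto v]$, that is, every $b$-fresh element. It belongs to the right side if and only if $W=U$. These conditions are equivalent because $b\#W$. Indeed, given $w$, choose $b'\#w,W$. Then $(b\,b')\cdot w$ is $b$-fresh, and it lies in $W$ exactly when $w$ does.

*The identity $(u\doteq v)[a\mapsto w]=(u'\doteq v')$, where $u'=u[a\mapsto w]$ and $v'=v[a\mapsto w]$.* Arrange that $a\#p,w$. By (5) and (2), $p$ belongs to the left side if and only if, for almost all $c$,
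$$p[u'\leftarrow c][w\leftarrow a]=p[v'\leftarrow c][w\leftarrow a].$$
The atom $a$ is fresh for $p[u'\leftarrow c]$, $p[v'\leftarrow c]$ and $w$. Equivariance and exactness therefore let us cancel $[w\leftarrow a]$.

Applied to fresh atoms, these identities show that all the operations preserve (4). For $b\#X$, we get $X[a\mapsto a]=((b\,a)\cdot X)[b\mapsto a]=X$. So $\mathrm{Pow}_\sigma(P)$ is a σ-algebra.

The set $\forall a.X$ is $a$-fresh by (σα), and is contained in $X$ by (σid). If $Z\subseteq X$ and $a\#Z$, then $Z=Z[a\mapsto u]\subseteq X[a\mapsto u]$ for all $u$. Thus $\forall a.X$ is the greatest $a$-fresh lower bound. Distributivity follows from (σ#) and the distributive law for sets. The two equality laws are immediate from (3). ∎

A disjoint union of nominal models over the same $U$, with the same interpretation of function symbols, is again a nominal model. All operations in it are computed componentwise.

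## 4. Proof of Theorem A

**Part 1.** Write $U=F_V(\mathbb A)$, using the function symbols of Lemma 1. For each $x\in L$ and each tuple $\bar a$ of distinct atoms containing $\mathrm{supp}(x)$, add a predicate $R_{x,\bar a}$. Interpret $R_{x,\bar a}(\pi\bar a)$ as $\pi\cdot x$. Every element of $L$ is now the denotation of a formula. Let $T_L$ be the set of sentences denoting $\top$.

If two terms or two formulas have the same denotation, $T_L$ asserts their equality or equivalence. Hence every model $M$ of $T_L$ lies in $V$, and for a valuation $\varsigma$ in $M$ we may define
$$\varsigma\models x\iff M,\varsigma\models\varphi,\quad\text{where }[\![\varphi]\!]=x.$$
This relation is equivariant, respects the Boolean operations and equality, and depends only on $\varsigma$ restricted to $\mathrm{supp}(x)$. It also satisfies
$$\begin{aligned}
\varsigma\models x[a\mapsto u]&\iff\varsigma[u\leftarrow a]\models x,\\
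\varsigma\models\forall a.x&\iff\varsigma[a:=m]\models x\text{ for all }m\in M.
\end{aligned} \tag{6}$$

If $x=[\![\varphi]\!]\ne\bot$, then $T_L\cup\{\varphi\}$ is consistent, by soundness in $L$. By Gödel's theorem, $x$ is satisfied in some model $M_x$ of $T_L$. There are at most $\kappa$ formulas up to equivalence in $T_L$. Closing under witnesses and applying the Tarski–Vaught test, we may assume $|M_x|\le\kappa$.

Let $|C|=\kappa$ and $U[C]=F_V(\mathbb A\sqcup C)$. This is the free algebra on $\mathbb A$ for $V$ with constants $C$ added, and it contains $U$. Interpret $C$ in each $M_x$ so that every element is named.

Let $P_x$ be the set of valuations in $M_x$ that are constant on almost all atoms. Such valuations are finitely supported, as observed in [DG] and [G, §8.1]. They are closed under the operations of Lemma 2. So $P=\bigsqcup_{x\neq\bot}P_x$ is an exact nominal amgis-algebra over $U[C]$, of size at most $\kappa$. Define
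$$h(y)=\{\varsigma\in P:\varsigma\models y\}.$$

By Lemma 2 and (6), $h$ maps into $\mathrm{Pow}_\sigma(P)$ and preserves permutations, Boolean operations, substitution and equality. For every $\varsigma\in P_x$, the values $\varsigma(u)$ with $u\in U[C]$ exhaust $M_x$. Therefore
$$h(\forall a.y)=\bigcap_{u\in U[C]}h(y)[a\mapsto u].$$
If $x\ne\bot$, a valuation satisfying $x$ can be made constant outside $\mathrm{supp}(x)$, so $h(x)\neq\varnothing$. A Boolean homomorphism with trivial kernel is injective.

**Part 2.** Formulas modulo equivalence in $T$ form a FOLeq algebra over the terms, as in [G, §9]. Compose its canonical interpretation with the embedding of part 1.

**Part 3.** Let $L$ be the Lindenbaum algebra of the theory saying that unary predicates $R_\alpha$, for $\alpha<\kappa$, are nonempty and pairwise disjoint. It is a FOLeq algebra of size $\kappa$ over $\mathbb A$.

Suppose $h$ represents $L$ on an amgis-algebra $P$ over $U'$. Since $h$ is injective, there is some $p\in P$. We have $h(\forall a.\neg R_\alpha(a))=\varnothing$. By (3), there are $u_\alpha\in U'$ and an atom $c_\alpha$ such that
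$$p[u_\alpha\leftarrow c_\alpha]\in h(R_\alpha(c_\alpha)).$$
By disjointness, $\alpha\mapsto(u_\alpha,c_\alpha)$ is injective. Hence $\kappa\le|U'\times\mathbb A|=|U'|$. ∎

## 5. The structures defined by finitely supported points

Call a first-order structure $M$ **symmetric** if it is generated by a disjoint union $F\cup I$ such that

- $F$ is finite;
- $I$ is empty or countably infinite;
- every finite permutation of $I$ extends to an automorphism of $M$ fixing $F$ pointwise.

In particular, finitely generated structures are symmetric. Write $\langle S\rangle$ for the substructure generated by $S$. We shall use the following observation.

> $(*)$ Every bijection between subsets $J,J'$ of $I$ extends to an isomorphism $\langle F\cup J\rangle\to\langle F\cup J'\rangle$ fixing $F$.

Indeed, on each finite set the bijection agrees with an automorphism fixing $F$. So it preserves and reflects all atomic formulas.

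Fix a signature and a nontrivial variety $V$ for its function symbols. A *$V$-model* is a nominal model over $U=F_V(\mathbb A)$ in which each term denotes its own class.

**Proposition 5.** A sentence has nonempty denotation in some $V$-model if and only if it holds in a symmetric structure whose underlying algebra lies in $V$.

*Proof.* **From a point to a structure.** Given a point $p$ of a $V$-model, put
$$\Gamma_p=\{\varphi:p\in[\![\varphi]\!]\}.$$
By Proposition 4, this is a maximal consistent set. By (3), it contains $\forall a.\varphi$ exactly when it contains $\varphi[a\mapsto r]$ for every term $r$.

Form Henkin's structure $M_p$ [He]. Its elements are terms, with $r$ and $s$ identified when $(r=s)\in\Gamma_p$, and its relations are read from $\Gamma_p$. Induction on formulas shows that the valuation $a\mapsto[a]$ satisfies exactly $\Gamma_p$. Terms that are equal in $U$ are identified, so $M_p$ is a quotient of $U$ and lies in $V$.

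Let $B=\mathrm{supp}(p)$. A permutation $\pi$ fixing $B$ pointwise preserves $\Gamma_p$, and so induces the automorphism $[r]\mapsto[\pi\cdot r]$ of $M_p$. If two atoms outside $B$ have the same class, then all of them do, and $M_p$ is finitely generated. Otherwise take $F=\{[b]:b\in B\}$ and $I=\{[a]:a\notin B\}$. These sets are disjoint, because each element of $I$ is moved by an automorphism fixing $F$. In both cases $M_p$ is symmetric.

**From a structure to a point.** Let $M=\langle F\cup I\rangle$ be symmetric. We construct a $V$-model with a point $p$ such that $M_p\cong M$.

If $I$ is infinite, choose a bijection $\iota:\mathbb A\to I$. Let $g_\pi$ be the unique automorphism that fixes $F$ and satisfies $g_\pi\iota(a)=\iota(\pi a)$. If $I$ is empty, let $\iota:\mathbb A\to M$ be constant, and let every $g_\pi$ be the identity. In both cases the $g_\pi$ make $M$ a nominal set and $\iota$ an equivariant map.

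Let $W$ be the amgis-algebra of valuations that agree with $\iota$ at almost all atoms. Postcomposition with $g_\pi$ preserves $W$ and commutes with its operations. So identifying $\varsigma$ with every $g_\pi\circ\varsigma$ gives a quotient amgis-algebra $P$.

Call a finite set $B\subseteq\mathbb A$ a *bound* for $\varsigma$ if $\varsigma=\iota$ outside $B$ and $B$ supports $\varsigma(b)$ for each $b\in B$. Every $\varsigma\in W$ has a bound, and finite supersets of bounds are bounds.

*$P$ is nominal.* If $\pi$ fixes a bound $B$ pointwise, then $g_\pi\circ\varsigma=\varsigma\circ\pi$. Thus $B$ supports $[\varsigma]$.

*$P$ is exact.* Let $B$ bound both $\varsigma$ and $\tau$, and suppose that
$$g_\pi\circ(\varsigma[u\leftarrow c])=\tau[u\leftarrow c]$$
for some $c\notin B$. Then $g_\pi$ carries the tuple $\varsigma|_B$ to $\tau|_B$. Both tuples are supported by $B$, so $\pi$ maps the support of the first into $B$. Choose a permutation $\pi'$ that agrees with $\pi$ on that support and is the identity outside $B$. Then $g_{\pi'}\circ\varsigma=\tau$, both on $B$ and outside it.

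*Equality is standard.* We claim that $[\varsigma]\in(u\doteq v)$ if and only if $\varsigma(u)=\varsigma(v)$. The backward implication is clear. Suppose $g_\pi\circ(\varsigma[u\leftarrow c])=\varsigma[v\leftarrow c]$, with $c\#u$. Then $g_\pi$ fixes $\varsigma(a)$ for all $a\ne c$, and so it fixes $\varsigma(u)$. Evaluating at $c$ gives $\varsigma(u)=\varsigma(v)$.

Interpret $R(\bar a)$ as $\{[\varsigma]:R^M(\varsigma(\bar a))\}$. The preimage of this set in $W$ is finitely determined, and taking preimages commutes with permutations and substitution. By Lemma 2, the set lies in $\mathrm{Pow}_\sigma(P)$. Moreover, for any atomic formula $\alpha$,
$$[\varsigma]\in[\![\alpha]\!]\iff M,\varsigma\models\alpha.$$
It follows that $M_{[\varsigma]}\cong\langle\operatorname{ran}\varsigma\rangle$.

Finally, choose $\varsigma$ mapping a finite set $B$ onto $F$ and agreeing with $\iota$ elsewhere. If $I$ is empty, its range generates $M$. Otherwise its range generates $\langle F\cup\iota(\mathbb A\setminus B)\rangle$, which is isomorphic to $M$ by $(*)$. ∎

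The collapse of $\forall$ and $\exists$ in [G, 7.1.10] does not occur here. Gabbay's filters require infinitely many *atoms* as witnesses for each existential formula. The semantics (3) requires only one *term*.

## 6. Proof of Theorem B

A formula denotes $P$ exactly when its universal closure does. Apply Proposition 5 to the variety of all algebras. It shows that **$\mathrm{Val}(\Sigma)$ is the set of formulas valid in all symmetric $\Sigma$-structures.**

The disjoint union of one countermodel for each formula outside $\mathrm{Val}(\Sigma)$ validates exactly $\mathrm{Val}(\Sigma)$. So (1) is attainable precisely when every member of $\mathrm{Val}(\Sigma)$ is derivable.

Predicates absent from a formula may be interpreted as empty. In cases (b)–(d), it therefore suffices to prove incompleteness for finite signatures.

### Case (a)

Suppose there are infinitely many function symbols. A consistent sentence has a countable model for the symbols it uses. Interpret the unused function symbols as constant functions, so that every element is the value of one of them. The expanded structure is generated by any one element, and is therefore symmetric.

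Suppose instead that there are only constants and predicates of arity at most 1. Then every consistent sentence has a finite model, by the finite model property of monadic logic with equality. Finite structures are symmetric.

### Cases (b) and (c)

**Lemma 6.** If all function symbols have arity at most 1, every sentence with a symmetric model has a finitely generated model.

*Proof.* Let $M=\langle F\cup I\rangle$ with $I$ infinite, and let the sentence have quantifier rank at most $n\ge1$. Choose $J\subseteq I$ of size $n$, and put $M'=\langle F\cup J\rangle$.

In the $n$-round Ehrenfeucht–Fraïssé game, Duplicator maintains a bijection between a subset of $I$ and a subset of $J$, and answers by the isomorphism given by $(*)$. Each element is a term in at most one generator, so each round adds at most one pair to the bijection. Since $|J|=n$, this is always possible. Hence the sentence also holds in $M'$. ∎

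In case (b), finitely generated structures are finite, so $\mathrm{Val}(\Sigma)$ is finite validity. By Trakhtenbrot's theorem [T; BGG], this is $\Pi^0_1$-complete whenever there is a predicate of arity at least 2. In particular, it differs from the computably enumerable set of derivable formulas.

In case (c), Lemma 6 identifies $\mathrm{Val}(\Sigma)$ with validity in finitely generated structures. Write $s$ for the unary function.

*Incompleteness.* The sentence "if $s$ is surjective then it is injective" is not derivable, but it holds in these structures. To see this, take a minimal finite set $F$ that generates the structure under $s$ alone. If $s$ is surjective, each $m\in F$ equals $s^k(m')$ for some $k\ge1$ and $m'\in F$. Minimality forces $m'=m$. So the structure is a finite union of cycles.

*Decidability.* Rabin [R] proved that the monadic second-order theory of the tree $\mathbb N^{<\omega}$, with its prefix and lexicographic orders, is decidable. Finiteness is definable there: a set is finite exactly when each nonempty subset has a lexicographically least and a lexicographically greatest element. Following Rabin's idea, we code the graph of $s$ in this tree.

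Each connected component of a countable functional graph has at most one cycle. Choose a root in each component, on the cycle if there is one. In that event, set aside the edge leaving the root. The remaining edges form a forest, which we embed in the tree with the roots at depth one. Then there are sets $S_1,S_2,S_3$ such that $s(x)=y$ exactly when

- $x\in S_1$ and $y$ is the parent of $x$; or
- $y\in S_2$ and $x$ is the parent of $y$; or
- $y\in S_3$ and $x$ is the depth-one ancestor of $y$, possibly $y$ itself.

Now quantify existentially over a nonempty domain $D$, the sets $S_i$, and the predicates and constants. Assert that the coded relation is a total function on $D$ and that the given sentence holds. Assert also that some finite subset of $D$ lies in no proper $s$-closed subset of $D$. The resulting monadic sentence is true exactly when the given sentence has a finitely generated model.

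### Case (d)

We show that having a symmetric model is $\Sigma^1_1$-complete.

For the upper bound, symmetric structures in a finite signature are countable. Given a code for a structure and for $F$ and $I$, generation is an arithmetical condition. So is symmetry, which says that swaps in $I$ preserve atomic formulas over $F\cup I$. Existence of such a model is therefore $\Sigma^1_1$.

For the lower bound, we use finite generation to force an interpreted arithmetic to be standard. Compare Morozov and Nies [MN] for finitely generated groups.

**The intended structures.** Fix $Z\subseteq\mathbb N$. Let $h_1(n)$ and $h_2(n)$ be the exponents of 2 and 3 in $n+1$. Put
$$h_0(n)=n,\qquad h_3=h_1+h_2,\qquad h_4=h_1h_2,\qquad h_5=\chi_Z.$$
Every pair of natural numbers occurs as $(h_1(n),h_2(n))$, and $h_j(n)\le n+1$ for every $j$. On $\mathbb N$, define
$$s(x)=x+1,\qquad g(6n+j)=6h_j(n)\quad(0\le j\le5).$$

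A signature in case (d) contains one of the following configurations. We use it to define a $\Sigma$-structure $M_Z$ on $\mathbb N$.

- Two unary function symbols. Interpret them as $s$ and $g$.
- A unary function symbol and a predicate $R$ of arity at least 2. Interpret the former as $s$, and let $R(x_1,x_2,\dots)$ mean $g(x_1)=x_2$.
- A function symbol $f$ of arity at least 2. Put $f(x,\dots,x)=s(x)$ and $f(x,s(x),\dots,s(x))=g(x)$. These requirements are compatible because $s(x)\ne x$.

Every unspecified value of a function of positive arity is its first argument. Constants denote 0, and other predicates are empty. In each configuration, $s$ is given by a term and $g$ by a formula, both independent of $Z$. The structure $M_Z$ is generated by 0, so it is symmetric.

**The axiom.** Using this term and formula, let $\theta$ be the sentence asserting the following.

1. $g$ is a total function. If $N$ is its set of fixed points, every element $y$ equals $s^j(x)$ for exactly one pair with $x\in N$ and $0\le j\le5$. Write $\rho(y)=x$, and call this the rank of $y$.
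2. The relations
$$\begin{aligned}
x+y=z&\iff\exists w\in N\ \bigl(g(sw)=x\wedge g(s^2w)=y\wedge g(s^3w)=z\bigr),\\
x\cdot y=z&\iff\exists w\in N\ \bigl(g(sw)=x\wedge g(s^2w)=y\wedge g(s^4w)=z\bigr)
\end{aligned}$$
define operations making $N$ a model of $\mathrm{PA}^-$. This is the finitely axiomatised theory of nonnegative parts of discretely ordered rings. Its $0$, $1$ and $\le$ are definable from these operations.
3. $\rho(f(y_1,\dots,y_k))\le\rho(y_1)+1$ for each function symbol $f$ of positive arity.

There are finitely many function symbols, so $\theta$ is a single sentence. Each $M_Z$ satisfies it, with $N=6\mathbb N$. Under the isomorphism $N\cong\mathbb N$, the formula $g(s^5x)=1$ defines $Z$.

**Every symmetric model of $\theta$ has standard $N$.** Let $M=\langle F\cup I\rangle$ be such a model. An automorphism exchanging $i,j\in I$ preserves the definable map $\rho$ and the linear order on $N$. Hence $\rho(i)=\rho(j)$. Since $F$ and the set of constants are finite, some $r\in N$ bounds the ranks of all generators and constants.

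By clause 3 and induction on terms, every element has rank at most $r+n$ for some standard $n$. Elements of $N$ are their own ranks, so in particular $r+r\le r+n$ for some standard $n$. Thus $r\le n$. The standard numbers form an initial segment of any model of $\mathrm{PA}^-$. So $r$ is standard, and therefore so is every element of $N$.

**The reduction.** Let $\psi$ be a sentence of arithmetic with one extra unary predicate $Z$. Obtain $\psi^N$ by relativising to $N$ and reading $Z(x)$ as $g(s^5x)=1$. We have shown that
$$\theta\wedge\psi^N\text{ has a symmetric model}\iff(\mathbb N,+,\cdot,Z)\models\psi\text{ for some }Z\subseteq\mathbb N.$$
The condition on the right is $\Sigma^1_1$-complete. Hence $\mathrm{Val}(\Sigma)$ is $\Pi^1_1$-complete, and in particular differs from derivability. ∎

## 7. Proof of Theorem C

A nominal $\Sigma$-model over $U$ is a $V$-model for $\Sigma$ together with the operations of $V$. By Proposition 5, completeness means that every consistent $\Sigma$-sentence has a model that expands to a symmetric structure with underlying algebra in $V$. By ignoring extra arguments, we may regard one predicate $R$ as binary.

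**With equality.** Suppose $V$ has the stated algebras. If a sentence has a finite model, put a $V$-algebra structure on its domain. If it has an infinite model, it has one of every infinite cardinality, by the Löwenheim–Skolem theorems. Choose one with the same cardinality as an infinite finitely generated member of $V$, and transport that algebra to its domain. In both cases the expansion is finitely generated.

Conversely, assume completeness. The sentence "there are exactly $n$ elements" gives an $n$-element member of $V$. The sentence "$R$ is a strict linear order with no greatest element" gives an infinite symmetric structure. No automorphism of a linear order exchanges two elements, so $I$ is empty. Its algebra is therefore infinite and finitely generated.

**Without equality.** Suppose $U$ has infinitely many orbits. Given a countable model $N$ of an equality-free sentence, choose a surjection $q:U\to N$ that is constant on orbits. Pull back the relations of $N$ along $q$. By induction on formulas, the resulting structure on $U$ satisfies the same equality-free sentences as $N$. It is symmetric, with $F=\varnothing$ and $I=\mathbb A$.

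Suppose instead that $U$ has finitely many orbits. Let $\chi$ be the consistent equality-free sentence saying that $R$ is irreflexive and transitive and that $\forall a\exists b\,R(a,b)$. Assume that $p\in[\![\chi]\!]$ in some nominal model over $U$. Let $B=\mathrm{supp}(p)$, and let $G$ be the group of permutations fixing $B$ pointwise.

Each orbit of $U$ splits into finitely many $G$-orbits. Indeed, the $G$-orbit of $\pi\cdot u$ is determined by which atoms of $\mathrm{supp}(u)$ are sent into $B$, and by their images. So $G$ acts on the quotient $M_p$ with finitely many orbits, by automorphisms of finite order.

Since $M_p\models\chi$, it contains an infinite ascending $R$-chain. Two members of the chain lie in one orbit, so $R(x,gx)$ holds for some $x\in M_p$ and $g\in G$. If $g$ has order $k$, then
$$x\;R\;gx\;R\;g^2x\;R\cdots R\;g^kx=x.$$
This contradicts transitivity and irreflexivity. Hence $\chi$ denotes $\varnothing$ in every nominal model over $U$, and completeness fails. ∎

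For example, the free group on $\mathbb A$ supports a complete semantics with equality. The free Boolean algebra on $\mathbb A$ supports one only without equality. The algebra $\mathbb A$ of variables supports neither.
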